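\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator*{\wlim}{w-lim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumptions}[definition]{Assumptions}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{A Convexity Proof of the Fackler--Gl\"uck Dilation Theorem}
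\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Fackler and Gl\"uck proved that, in suitable classes of reflexive Banach spaces, a simultaneous dilation of a set of operators yields one of its weakly closed convex hull. We give a short proof of this theorem in full generality. It rests on the observation that the first $N$ moments of a cyclic shift with $N$ operator weights are affine and weakly continuous in each weight separately. Convex combinations and weak limits can therefore be treated together, one weight at a time.
\end{abstract}

\maketitle

\section{Introduction}

To dilate an operator $T$ on a Banach space $X$ means to write its powers as
\[
	T^n = QU^nJ \qquad (n \in \bbN_0),
\]
where $U$ is an invertible isometry on a second Banach space $Y$ and where $J\colon X \to Y$ and $Q\colon Y \to X$ are contractions. Such a formula is useful when $Y$ resembles $X$, as it does in the theorem of Sz.-Nagy for Hilbert space contractions and in the theorem of Akcoglu and Sucheston \cite{AS77} for positive contractions on $L^p$.

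Fackler and Gl\"uck \cite{FG19} found a common source for these two results. They call a dilation of a set of operators \emph{simultaneous} if it reproduces all products of these operators, and they show that, under mild assumptions on the admissible spaces, the existence of such a dilation passes from a set to its weakly closed convex hull. The purpose of this note is to give a simpler proof of their theorem.

\subsection*{A convexity approach}

The proof in \cite{FG19} first replaces the weak by the strong operator closure. Three ultraproduct arguments then dispose of strong limits, of infinite sets of operators and of products of unbounded length. The remaining operators are written as rational convex combinations with a common denominator $m$, and their products of length at most $N$ are dilated on a sum of $Nm^N$ copies of a space. The dilation identity is verified by counting along the orbits of a group action.

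We look instead at the set of \emph{all} families of compressed products that finite $\ell^p$-powers of a given space can produce. The proof consists of three observations.
\begin{enumerate}
	\item[(i)] This set is convex, by a direct sum.
	\item[(ii)] Every point of its closure is produced by an ultraproduct.
	\item[(iii)] The family we want lies in the closure, because the moments of a weighted cyclic shift are separately affine and separately weakly continuous in the weights.
\end{enumerate}
No convex combination of the given operators is ever written out, and there is no combinatorial identity to check. The strong operator topology, and with it Mazur's theorem, is not used. Apart from the definition of an ultraproduct, we need only H\"older's inequality and the weak compactness of balls in a reflexive space.

\subsection*{Outline of the paper}

Section~\ref{sec:framework} states the theorem. Observations (i) and (ii) are proved in Section~\ref{sec:elementary}, and (iii) in Section~\ref{sec:proof}; this is the entire proof, and it uses no result from \cite{FG19}. Sections~\ref{sec:applications} and~\ref{sec:outlook} record consequences and variants.

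\subsection*{Related literature}

The closest earlier work is \cite{FG19} itself, and our building blocks are taken from there. The weighted cyclic shift and the direct sum used in (i) both occur in \cite[Section~4]{FG19}. Observation (ii) is the usual ultraproduct argument of dilation theory; for a single operator it is mentioned in \cite[Section~3]{FG19}, with a reference to Peller \cite{Pel81}. Convexity has also been used to construct finite-dimensional dilations on Hilbert spaces, see \cite{MS13,HL21}, and extending a multilinear statement one variable at a time is a standard device. What we contribute is the argument for (iii), which applies this device to the weights of the shift.

The methods of \cite{FG19} were applied to noncommutative $L^p$-spaces by Hong, Ray and Wang \cite{HRW23}. Hong, Liu, Ray and Xu \cite{HLRX26} extended the result on convex combinations to joint dilations of finite order for commuting tuples. We are not aware of an earlier proof of the full theorem other than the original one. For a survey of dilation theory, see \cite{Sha21}.

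\subsection*{Preliminaries}

All spaces are taken over one scalar field, real or complex. We fix $p \in (1,\infty)$ and define $q$ by $1/p+1/q=1$. Empty products of operators equal the identity. The space $\calL(X)$ of bounded operators on $X$ always carries the weak operator topology. For fixed $C,D \in \calL(X)$ the linear map $B \mapsto CBD$ is continuous in this topology, since $\langle x',CBDx\rangle = \langle C'x',BDx\rangle$. Numbered references to \cite{FG19} follow the arXiv version.

\section{The framework and the main result} \label{sec:framework}

\subsection*{The framework}

We write $\ell^p_d(Z)$ for the $\ell^p$-sum of $d$ copies of a Banach space $Z$. If $\calU$ is an ultrafilter on a set $I$, the ultraproduct $\prod_\calU Y_i$ of Banach spaces $(Y_i)_{i \in I}$ consists of the bounded families $(y_i)$, modulo those with $\lim_\calU \|y_i\|=0$. The class $(y_i)_\calU$ of a family has norm $\lim_\calU\|y_i\|$; see \cite{Hei80}. The following conditions are those of \cite[Assumptions~2.1]{FG19}.

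\begin{assumptions} \label{ass:class}
	Let $\calX$ be a class of Banach spaces such that
	\begin{enumerate}
		\item[(a)] $\ell^p_d(Z) \in \calX$ whenever $Z \in \calX$ and $d \in \bbN$;
		\item[(b)] all ultraproducts of members of $\calX$ belong to $\calX$;
		\item[(c)] all members of $\calX$ are reflexive.
	\end{enumerate}
\end{assumptions}

\begin{definition}
	A \emph{simultaneous dilation} of a set $\calT \subseteq \calL(X)$ \emph{to} a Banach space $Y$ consists of linear contractions $J\colon X \to Y$ and $Q\colon Y \to X$ and of invertible isometries $U_T \in \calL(Y)$, one for each $T \in \calT$, such that
	\[
		T_1 \cdots T_n = Q\,U_{T_1}\cdots U_{T_n}J \qquad (n \in \bbN_0,\ T_1,\dots,T_n \in \calT).
	\]
	If $Y \in \calX$, we speak of a simultaneous dilation \emph{in} $\calX$.
\end{definition}

\subsection*{The main result}

Here is the theorem of Fackler and Gl\"uck \cite[Theorem~2.9]{FG19}.

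\begin{theorem} \label{thm:FG}
	Let $\calX$ satisfy Assumptions~\ref{ass:class} and let $X \in \calX$. If $\calT \subseteq \calL(X)$ has a simultaneous dilation in $\calX$, then so does the closure of its convex hull in the weak operator topology.
\end{theorem}

We prove it in a form which names the dilation space.

\begin{theorem} \label{thm:main}
	Let $X$ be reflexive and let $\calT \subseteq \calL(X)$ have a simultaneous dilation to a Banach space $Z$. Then the weak operator closure $\calS$ of the convex hull of $\calT$ has a simultaneous dilation to an ultraproduct of spaces of the form $\ell^p_d(Z)$.
\end{theorem}

Theorem~\ref{thm:FG} follows at once: $X$ is reflexive by (c), and if $Z \in \calX$, then the ultraproduct lies in $\calX$ by (a) and (b).

\section{Elementary properties of moment families} \label{sec:elementary}

In this section and the next, $X$, $Z$, $\calT$ and $\calS$ are as in Theorem~\ref{thm:main}. We may assume that $\calT \neq \emptyset$. Let $\calW$ be the set of all words $w=(S_1,\dots,S_n)$ with $n \in \bbN_0$ and letters in $\calS$, and give $\calL(X)^\calW$ the product topology.

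\begin{definition} \label{def:moments}
	We call $M \in \calL(X)^\calW$ a \emph{moment family on} a Banach space $Y$ if there are linear contractions $J\colon X \to Y$, $Q\colon Y \to X$ and invertible isometries $U_S \in \calL(Y)$ ($S \in \calS$) such that
	\[
		M(w) = Q\,U_{S_1}\cdots U_{S_n}J \qquad \text{for all } w=(S_1,\dots,S_n) \in \calW.
	\]
	Let $\calK$ be the set of all moment families on the spaces $\ell^p_d(Z)$, $d \in \bbN$.
\end{definition}

The letters serve only as labels here: no relation between $S$ and $U_S$ is required. The set $\calS$ has a simultaneous dilation to $Y$ precisely when the family
\[
	P(S_1,\dots,S_n) \coloneqq S_1\cdots S_n
\]
is a moment family on $Y$.

\begin{proposition} \label{prop:convex}
	The set $\calK$ is convex.
\end{proposition}

\begin{proof}
	For $i=1,2$, let $M_i$ be given by $J_i$, $Q_i$, $U_{i,S}$ on $\ell^p_{d_i}(Z)$, and let $\lambda_1,\lambda_2 \ge 0$ have sum $1$. On $\ell^p_{d_1}(Z)\oplus_p \ell^p_{d_2}(Z) = \ell^p_{d_1+d_2}(Z)$ put $U_S \coloneqq U_{1,S}\oplus U_{2,S}$ and
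	\[
		Jx \coloneqq \big(\lambda_1^{1/p}J_1x,\ \lambda_2^{1/p}J_2x\big), \qquad
		Q(y_1,y_2) \coloneqq \lambda_1^{1/q}Q_1y_1+\lambda_2^{1/q}Q_2y_2.
	\]
	Then $J$ is a contraction, and so is $Q$ by H\"older's inequality. The resulting moment family is $\lambda_1M_1+\lambda_2M_2$.
\end{proof}

\begin{proposition} \label{prop:closure}
	Every $M$ in the closure of $\calK$ is a moment family on an ultraproduct of spaces of the form $\ell^p_d(Z)$.
\end{proposition}

\begin{proof}
	Take a net $(M_i)_{i \in I}$ in $\calK$ that converges to $M$, with $M_i$ given by $J_i$, $Q_i$, $U_{i,S}$ on $Y_i=\ell^p_{d_i}(Z)$. Let $\calU$ be an ultrafilter containing all tails of $I$. On $\prod_\calU Y_i$ put
	\[
		Jx \coloneqq (J_ix)_\calU, \qquad
		U_S(y_i)_\calU \coloneqq (U_{i,S}\,y_i)_\calU, \qquad
		Q(y_i)_\calU \coloneqq \wlim_{\calU} Q_iy_i.
	\]
	The weak limit exists because $X$ is reflexive, and its norm is at most $\lim_\calU\|y_i\|$. So $J$ and $Q$ are well-defined contractions, and each $U_S$ is an isometry whose inverse is induced by the operators $U_{i,S}^{-1}$. For $w=(S_1,\dots,S_n)$ and $x \in X$ we get
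	\[
		Q\,U_{S_1}\cdots U_{S_n}Jx = \wlim_{\calU} M_i(w)x = M(w)x. \qedhere
	\]
\end{proof}

\section{Dilation of the weakly closed convex hull} \label{sec:proof}

By Proposition~\ref{prop:closure}, it remains to show that $P$ lies in the closure of $\calK$.

\subsection*{Main ideas}

The obstacle is visible in the map $S \mapsto S^2$, which is not affine and in general not weakly continuous. However, $S^2$ is the value at $A_1=A_2=A_3=S$ of
\[
	\tfrac13\,(A_1A_2+A_2A_3+A_3A_1),
\]
and this expression has both properties in each variable separately. For $A_1,A_2,A_3 \in \calT$ it is the second moment of a weighted cyclic shift on $\ell^p_3(Z)$. Any closed convex set containing all these moments therefore still contains the expression when we allow first $A_1$, then $A_2$ and then $A_3$ to range over $\calS$. Longer words only require a longer cycle.

\subsection*{The proof of Theorem~\ref{thm:main}}

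Fix a finite set $F \subseteq \calW$, and let $\calC$ be the closure of $\{M|_F : M \in \calK\}$ in $\calL(X)^F$. This set is convex by Proposition~\ref{prop:convex}. By the definition of the product topology, it suffices to prove that $P|_F \in \calC$.

Choose $N \in \bbN$ such that all words in $F$ have length at most $N$, and write $\bbZ_N \coloneqq \bbZ/N\bbZ$. By an \emph{array} we mean a map $A\colon \bbZ_N\times\calS \to \calS$. For an array $A$ define $M_A \in \calL(X)^\calW$ by
\begin{equation} \label{eq:MA}
	M_A(S_1,\dots,S_n) \coloneqq \frac1N\sum_{k \in \bbZ_N} A(k,S_1)\,A(k+1,S_2)\cdots A(k+n-1,S_n).
\end{equation}

\smallskip\noindent
\emph{Step 1: If all entries of $A$ lie in $\calT$, then $M_A \in \calK$.}
Let $J_0$, $Q_0$, $(V_T)_{T \in \calT}$ be the given dilation of $\calT$ to $Z$. Index the coordinates of $\ell^p_N(Z)$ by $\bbZ_N$ and put
\[
	(Jx)_k \coloneqq N^{-1/p}J_0x, \qquad
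	(U_Sy)_k \coloneqq V_{A(k,S)}\,y_{k+1}, \qquad
	Qy \coloneqq N^{-1/q}\sum_{k \in \bbZ_N}Q_0y_k.
\]
Each $U_S$ is an invertible isometry, $J$ is a contraction, and so is $Q$ by H\"older's inequality. Applying the definition of $U_S$ repeatedly gives
\[
	Q\,U_{S_1}\cdots U_{S_n}J = \frac1N\sum_{k \in \bbZ_N} Q_0\,V_{A(k,S_1)}\cdots V_{A(k+n-1,S_n)}\,J_0,
\]
and the right-hand side equals \eqref{eq:MA} by the dilation identity for $\calT$.

\smallskip\noindent
\emph{Step 2: We have $M_A|_F \in \calC$ for every array $A$.}
The restriction $M_A|_F$ depends only on the finitely many entries $A(k,S)$ for which $S$ is a letter of a word in $F$. Call these entries \emph{relevant}. We use induction on the number of relevant entries outside $\calT$. If there are none, we replace all irrelevant entries by an element of $\calT$ and apply Step~1.

Otherwise, pick a relevant entry $A(j,S) \notin \calT$. For $B \in \calS$ let $A[B]$ be the array obtained by putting $B$ in position $(j,S)$. When $n \le N$, the indices $k,\dots,k+n-1$ are distinct in $\bbZ_N$, so this position occurs at most once in each product in \eqref{eq:MA}. Hence the map
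\[
	\calS \to \calL(X)^F, \qquad B \mapsto M_{A[B]}|_F
\]
is affine and continuous. The preimage of $\calC$ is thus a closed convex subset of $\calS$. It contains $\calT$ by the induction hypothesis, so it is all of $\calS$. Taking $B=A(j,S)$ gives $M_A|_F \in \calC$.

\smallskip
Finally, the array $A(k,S)\coloneqq S$ has $M_A=P$. So $P|_F \in \calC$, and the theorem is proved. \qed

\begin{remark}
	Let $S$ be a convex combination of $m$ operators in $\calT$. If one unwinds Step~2 for the powers of $S$, one obtains a convex combination of $m^N$ cyclic shifts of length $N$, and hence the operator of \cite[Section~4]{FG19}. The orbit count carried out there is accounted for by the separate affinity of \eqref{eq:MA}. Its separate continuity is what makes the passage through the strong operator topology unnecessary.
\end{remark}

\section{Application to super-reflexive spaces and to Banach lattices} \label{sec:applications}

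The results of \cite{FG19} on super-reflexive and UMD spaces can be read off from Theorem~\ref{thm:main} without an auxiliary class $\calX$.

\begin{corollary}
	Let $X$ be super-reflexive. The weakly closed convex hull of the invertible isometries on $X$ has a simultaneous dilation to a space $Y$ that is finitely representable in $\ell^2(X)$. In particular, $Y$ is super-reflexive, and it is a UMD space if $X$ is one.
\end{corollary}

\begin{proof}
	The invertible isometries form their own simultaneous dilation, so Theorem~\ref{thm:main} applies with $Z=X$ and $p=2$. The resulting space $Y$ embeds isometrically into an ultrapower of $\ell^2(X)$, and every ultrapower of a space is finitely representable in that space \cite{Hei80}. Super-reflexivity and the UMD property both pass from $X$ to $\ell^2(X)$, and from there to all spaces finitely representable in $\ell^2(X)$; see \cite[Chapter~11]{Pis16} and \cite[Chapter~4]{HNVW16}.
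\end{proof}

\begin{remark}
	Suppose that $X$ and $Z$ are Banach lattices, that $J_0$ and $Q_0$ are positive and that the $V_T$ are lattice isomorphisms. We can then impose the same requirements on $J$, $Q$ and $U_S$ in Definition~\ref{def:moments}. The direct sum, the cyclic shift and the ultraproduct all respect them; for the map $Q$ in Proposition~\ref{prop:closure} this holds because the positive cone of $X$ is weakly closed. So the proof also gives the positive version of the theorem, from which the Akcoglu--Sucheston theorem is derived in \cite[Section~7]{FG19}.
\end{remark}

\section{Outlook} \label{sec:outlook}

Reflexivity was used only to define $Q$ in Proposition~\ref{prop:closure}. It is enough to have a contractive projection of the bidual $X''$ onto $X$: take the weak$^*$ limit of $(Q_iy_i)$ in $X''$ and apply the projection. The proof also works for $p=1$ if all factors with exponent $\pm 1/q$ are read as $1$. With these changes Theorem~\ref{thm:main} covers $L^1$-spaces, a case raised in \cite[Section~8]{FG19}.

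The isometries constructed here need not commute when the given operators do. For results on commuting dilations we refer to \cite{HLRX26}.

\end{document}
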